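# A short proof of the amended Daróczy–Kátai conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klurman and Mangerel classified the pairs of completely multiplicative functions $f,g:\mathbb N\to\mathbb T$ with dense images for which $(f(n),g(n+1))$ is not dense in $\mathbb T^2$. We give a short proof of their theorem, and of Tardy's recent strengthening to logarithmic density. Like both earlier proofs, it uses Tao's two-point correlation theorem and a classical bound for the zeta function. The remaining machinery is replaced by one Euler product and an average over the powers of two primes.

## 1. Introduction

Let $\mathbb T$ be the unit circle and $\mathcal M$ the group of completely multiplicative functions $\mathbb N\to\mathbb T$. For $F\in\mathcal M$, let $T_F$ be the set of primes $p$ with $F(p)\ne1$.

**Theorem.** *Let $f,g\in\mathcal M$ have dense images. The following are equivalent.*

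1. *The sequence $(f(n),g(n+1))_{n\ge1}$ is not dense in $\mathbb T^2$.*
2. *For some non-empty open $U\subset\mathbb T^2$, the set $\{n:(f(n),g(n+1))\in U\}$ has logarithmic density zero.*
3. *One of the following holds:*
   - **(A)** *there are non-zero integers $k,l$ and a real $\theta$ with $f(n)^k=g(n)^l=n^{i\theta}$ for all $n$;*
   - **(B)** *there are an integer $m\ge1$ and a prime $p$ with $T_{f^m}=T_{g^m}=\{p\}$.*

### Previous results

The equivalence of 1 and 3 is the main theorem of Klurman and Mangerel [KM, Theorem 1.2], which settles an amended conjecture of Daróczy and Kátai [DK]. Their proof combines Tao's theorem with the Erdős–Turán inequality, Halász's theorem, the Vinogradov–Korobov bound, a sieved Turán–Kubilius inequality and Szemerédi's theorem, through a long case analysis.

The simplest earlier proof that we know is Tardy's [Tar]. It removes Szemerédi's theorem and adds statement 2, answering a conjecture of De Koninck, Kátai and Phong. Besides Tao's theorem, it uses Halász's theorem in progressions, the Vinogradov–Korobov bound for Dirichlet $L$-functions, and the concentration inequality of [KMPT]. It distinguishes whether neither, one or both of $f,g$ have a pretentious power.

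### What is new

The statement is known, and the contribution is the proof. It makes three simplifications.

- We use the weights $n^{-s}$ with $s\to1^+$. The Euler product inequality (1) below then replaces both Halász's theorem and the concentration inequality.
- We vary the powers of only two primes, and fix finitely many progressions before making any approximation. No sieve and no uniformity in the modulus are needed.
- We show that a single average annihilates every term of one fixed trigonometric polynomial. This removes Tardy's three-way case distinction, the level sets of finite-order factors, and all discrepancy estimates.

Several ideas are borrowed. Rotating $f(n)$ by a prescribed prime power appears in [KM], [KMPT] and [Tar]. Averaging over the multiplier is the "$Q$-trick" of [FKM], which [CMT] and [L] apply to related problems using Følner sets that involve all small primes. The comparison of consecutive scales in Lemma 2 goes back to Elliott (see [CMT, §2]). Approximating pretentious functions in mean by periodic ones is classical. We use no result from these sources.

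### A remark on the statement

The arXiv version of [KM] excludes (B) by assuming that $|T_{f^m}||T_{g^m}|>1$ or $T_{f^m}\ne T_{g^m}$ "for infinitely many $m$". This must be read as "for every $m$", as it is in [Tar, Theorem A]. To see why, take $f=g$ with $f(2)=e^{2\pi i\sqrt2}$ and $f(p)=-1$ for odd $p$. The condition holds for every odd $m$. However, (B) holds with $m=2$, so the orbit is not dense. Also (A) fails, since $3^{2i\theta}=5^{2i\theta}=1$ forces $\theta=0$.

### The two quoted results

**Tao's theorem** ([Tao, Theorem 1.3], with $\omega=x$). *Given integers $Q\ge1$, $r\ge0$ and a real $\delta>0$, there is $R$ with the following property. Suppose that $F_1,F_2\in\mathcal M$, $x\ge R$ and*
$$\Big|\sum_{n\le x}\frac{F_1(Qn+r)F_2(Qn+r+1)}{n}\Big|\ge\delta\log x .$$
*Then for each $j\in\{1,2\}$ there are a Dirichlet character $\chi$ of modulus at most $R$ and a real $t$ with $|t|\le Rx$ such that*
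$$\sum_{p\le x}\frac{1-\operatorname{Re}\big(F_j(p)\overline{\chi(p)}p^{-it}\big)}{p}\le R .$$

**Weyl's bound.** *As $|\tau|\to\infty$, we have $\zeta(s+i\tau)=o(\log|\tau|)$ uniformly for real $s\ge1$.*

This follows from $\zeta(1+i\tau)\ll\log|\tau|/\log\log|\tau|$ [Ti, Theorem 5.16] by the Phragmén–Lindelöf principle.

## 2. Zeta averages

For $1<s\le2$, a bounded sequence $a$, and a residue class $C$ modulo $Q$, put
$$\mathbb E_s\,a=\frac1{\zeta(s)}\sum_{n\ge1}\frac{a(n)}{n^s},\qquad \mathbb E_s^C a=Q\,\mathbb E_s(1_C\,a).$$
Throughout, $o(1)$ refers to $s\to1^+$ with everything else fixed. We record three elementary facts.

**(E1)** *If $a(n)\to0$, then $\mathbb E_s a=o(1)$. For any bounded $a$, if $r\ge0$ represents $C$, then $\mathbb E_s^C a=\mathbb E_s\,a(Qn+r)+o(1)$.*

**(E2)** *If $\rho$ is periodic and $\tau$ is real, then $\mathbb E_s\,\rho(n)n^{i\tau}$ tends to the mean value of $\rho$ when $\tau=0$, and to $0$ otherwise.*

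Both follow from $(Qn+r)^{-z}=(Qn)^{-z}+O(n^{-2})$ and $\zeta(z)=1/(z-1)+O(1)$, valid for bounded $z$ with $\operatorname{Re}z>1$.

**(E3)** *If $|a|\le1$, $|\mathbb E_s a|\ge\delta>0$ and $s-1\le\delta/4$, then there is $x$ with*
$$\log x\asymp_\delta\frac1{s-1},\qquad \Big|\sum_{n\le x}\frac{a(n)}n\Big|\gg_\delta\log x .$$
*In particular, $\mathbb E_s1_{\mathcal A}=o(1)$ if $\mathcal A$ has logarithmic density zero.*

To prove this, let $S(y)=(s-1)\sum_{n\le e^{y/(s-1)}}a(n)/n$, so that $|S(y)|\le s-1+y$. Since $(s-1)\zeta(s)\ge1$,
$$\delta\le\Big|(s-1)\sum_n\frac{a(n)}{n^s}\Big|=\Big|\int_0^\infty S(y)e^{-y}\,dy\Big| .$$
Hence $|S(y)|\ge\delta/2$ for some $y\ll_\delta1$, and necessarily $y\ge\delta/4$. Take $x=e^{y/(s-1)}$.

### The Euler product

For completely multiplicative $F,G$ bounded by $1$, and $s\ge1$, define a version of the Granville–Soundararajan distance by
$$D_s(F,G)=\Big(\sum_p\frac{|F(p)-G(p)|^2}{p^s}\Big)^{1/2}.$$
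It satisfies the triangle inequality, it increases to $D_1(F,G)$ as $s\to1^+$, and $D_s(F^j,G^j)\le jD_s(F,G)$ for $j\ge1$. Write $F\sim G$ if $D_1(F,G)<\infty$. Call $F$ *pretentious* if $F\sim\chi(n)n^{it}$ for some Dirichlet character $\chi$ and real $t$.

For $F\in\mathcal M$ we have
$$|\mathbb E_sF|^{-2}=\prod_p\frac{|1-F(p)p^{-s}|^2}{(1-p^{-s})^2}=\prod_p\Big(1+\frac{|1-F(p)|^2p^{-s}}{(1-p^{-s})^2}\Big).$$
Since $1\le(1-p^{-s})^{-2}\le4$, this gives
$$\exp\big(-4D_s(F,1)^2\big)\le|\mathbb E_sF|^2\le\frac1{1+D_s(F,1)^2}.\tag{1}$$
The upper bound remains true if $F$ is allowed to vanish at some primes, because $(1-p^{-s})^{-2}\ge1+p^{-s}$.

By (E2) and the lower bound in (1), $n^{i\tau}\sim1$ only if $\tau=0$. Now suppose that $f\in\mathcal M$ satisfies $f^k\sim\chi n^{ikt}$ and $f^{k'}\sim\chi'n^{ik't'}$, with $kk'\ne0$. Taking powers, after conjugating if necessary, gives $n^{imt}\sim f^m\sim n^{imt'}$ for some $m\ge1$. Hence $t=t'$. This proves the following.

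**(N)** *For each $f\in\mathcal M$ there is a real $t$ such that, whenever $k\in\mathbb Z$ and $f^k$ is pretentious, $(fn^{-it})^k\sim\chi$ for some Dirichlet character $\chi$.*

## 3. Two lemmas

The first lemma handles pretentious correlations.

**Lemma 1.** *Let $C$ be a residue class modulo $Q$, and let $\tau$ be real. Let $H,H'\in\mathcal M$ satisfy $H\sim1$, $H'\sim1$, and $H(p)=H'(p)=1$ for all $p\mid Q$. Put $a(n)=H(n)H'(n+1)n^{i\tau}$. Then*
$$\mathbb E_s^Ca=\mathbb E_sa+o(1),$$
*and $\mathbb E_sa=o(1)$ if $\tau\ne0$.*

*Proof.* For an integer $y\ge2$, factor $H=H_{\le y}H_{>y}$ in $\mathcal M$, where $H_{\le y}$ is $1$ at primes above $y$ and $H_{>y}$ is $1$ at primes up to $y$. Put $c_s=\mathbb E_sH_{>y}$. By (1),
$$\mathbb E_s|H_{>y}-c_s|^2=1-|c_s|^2\le4\sum_{p>y}\frac{|H(p)-1|^2}{p}.$$
Let $M=\prod_{p\le y,\ p\nmid Q}p^y$. Then $H_{\le y}(n)=H(\gcd(n,M))$ unless $p^y\mid n$ for some prime $p$. That event has $\mathbb E_s$-probability at most $\sum_pp^{-y}$.

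Both bounds are independent of $s$ and tend to $0$ as $y\to\infty$. Given $\varepsilon>0$, we may therefore fix $y$ so that
$$\mathbb E_s\big|H(n)-c_sH(\gcd(n,M))\big|\le\varepsilon\qquad\text{for all }s,$$
and so that the same holds for $H'$, with constants $c_s'$. Put
$$\rho(n)=H(\gcd(n,M))\,H'(\gcd(n+1,M)),\qquad b_s(n)=c_sc_s'\,\rho(n)n^{i\tau}.$$
Since $n^{-s}\le4(n+1)^{-s}$, we get $\mathbb E_s|a-b_s|\le5\varepsilon$, and hence $\mathbb E_s^C|a-b_s|\le5Q\varepsilon$.

The period $M$ of $\rho$ is coprime to $Q$, so $\rho$ and $Q1_C\rho$ have the same mean value. By (E2), both conclusions hold with $b_s$ in place of $a$. As $Q$ is fixed and $\varepsilon$ is arbitrary, they hold for $a$. ∎

The second lemma handles all other correlations.

**Lemma 2.** *Let $f,g\in\mathcal M$, and let $\mathcal C$ be a finite set of residue classes. Let $\mathcal K\subset\mathbb Z^2$ be a finite set such that, for each $(k,l)\in\mathcal K$, at least one of $f^k,g^l$ is not pretentious. Then*
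$$\liminf_{s\to1^+}\ \sum_{C\in\mathcal C}\ \sum_{(k,l)\in\mathcal K}\big|\mathbb E_s^C f(n)^kg(n+1)^l\big|=0 .$$

*Proof.* Suppose first that $F\in\mathcal M$ is not pretentious. By the upper bound in (1), $\mathbb E_s(F\overline\chi)=o(1)$ for every Dirichlet character $\chi$. For a class $C=r\bmod Q$, factor out $\gcd(r,Q)$ from $n$ and expand the remaining reduced class in characters. This gives $\mathbb E_s^CF=o(1)$. By (E1), also $\mathbb E_s^CF(n+1)=\mathbb E_s^{C+1}F+o(1)=o(1)$. So the pairs with $kl=0$ contribute $o(1)$, and we may assume that $kl\ne0$ throughout $\mathcal K$.

Suppose that the lemma is false, and put $s_\nu=1+2^{-\nu}$. Implied constants below are independent of $\nu$. For every large $\nu$, (E1) and (E3) give a pair $(k_\nu,l_\nu)\in\mathcal K$, a class $r\bmod Q$ in $\mathcal C$, and $x_\nu$ with $\log x_\nu\asymp2^\nu$, such that
$$\Big|\sum_{n\le x_\nu}\frac{f(Qn+r)^{k_\nu}g(Qn+r+1)^{l_\nu}}n\Big|\gg\log x_\nu .$$
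Tao's theorem provides characters $\chi_\nu,\psi_\nu$ of bounded modulus and reals $t_\nu,u_\nu=O(x_\nu)$ with
$$D_{s_\nu}\big(f^{k_\nu},\chi_\nu n^{ik_\nu t_\nu}\big)\ll1,\qquad D_{s_\nu}\big(g^{l_\nu},\psi_\nu n^{il_\nu u_\nu}\big)\ll1.\tag{2}$$
For the primes $p\le x_\nu$ we used $|z-w|^2\le2(1-\operatorname{Re}z\overline w)$, valid for $|z|,|w|\le1$. For the other primes we used
$$\sum_{p>x_\nu}p^{-s_\nu}\le\frac1{\log x_\nu}\sum_p\frac{\log p}{p^{s_\nu}}\ll\frac{2^\nu}{\log x_\nu}\ll1 .$$

We claim that $t_\nu$ converges. Fix $m\ge1$ such that $m/k_\nu$ is always an integer multiple of the order of $\chi_\nu$. Taking powers in (2) gives $D_{s_\nu}(f^m,n^{imt_\nu})\ll1$. Put $\tau_\nu=m(t_{\nu+1}-t_\nu)$. Since $D_{s_\nu}\le D_{s_{\nu+1}}$, the triangle inequality gives $D_{s_\nu}(n^{-i\tau_\nu},1)\ll1$. By the lower bound in (1),
$$|\zeta(s_\nu+i\tau_\nu)|\gg\zeta(s_\nu)\ge2^\nu\gg\log(2+|\tau_\nu|).$$
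Weyl's bound forces $\tau_\nu$ to be bounded. The same display and $\zeta(z)=1/(z-1)+O(1)$ then give $|\tau_\nu|\ll2^{-\nu}$. So $t_\nu$ converges to some $t$. In the same way, $u_\nu$ converges to some $u$.

Pass to a subsequence on which $(k_\nu,l_\nu,\chi_\nu,\psi_\nu)$ equals a fixed $(k,l,\chi,\psi)$. Fatou's lemma applied to (2) gives $f^k\sim\chi n^{ikt}$ and $g^l\sim\psi n^{ilu}$. This contradicts the hypothesis on $\mathcal K$. ∎

## 4. Proof of the Theorem

**3 ⇒ 1.** In case (A), $f(n)^kg(n+1)^{-l}\to1$. So only finitely many terms of the sequence lie in the non-empty open set $\{\operatorname{Re}(z_1^kz_2^{-l})<0\}$, and the sequence is not dense. In case (B), $p$ divides at most one of $n$ and $n+1$, so the sequence lies in $\{z_1^m=1\}\cup\{z_2^m=1\}$.

**1 ⇒ 2** is trivial.

**2 ⇒ 3.** Assume statement 2, and suppose that (A) and (B) both fail.

### Step 1. A trigonometric polynomial

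Take a continuous real function on $\mathbb T^2$ that has mean zero and equals $2$ outside $U$. A suitable Fejér mean of it is a real trigonometric polynomial
$$\sum_{(k,l)\in\mathcal K}c_{kl}z_1^kz_2^l,\qquad \mathcal K\subset\mathbb Z^2\setminus\{(0,0)\}\text{ finite},$$
that is at least $1$ outside $U$. By statement 2, (E2) and (E3), every residue class $C$ satisfies
$$\sum_{(k,l)\in\mathcal K}c_{kl}\,\mathbb E_s^Cf(n)^kg(n+1)^l\ge1-o(1).\tag{3}$$
We shall contradict this by averaging over finitely many classes.

Let $t$ and $u$ be given by (N) for $f$ and $g$, and put $f_0=fn^{-it}$ and $g_0=gn^{-iu}$. Let $\mathcal K_1$ consist of those $(k,l)\in\mathcal K$ for which both $f^k$ and $g^l$ are pretentious. For these pairs,
$$f_0^k\sim\chi_k,\qquad g_0^l\sim\psi_l,$$
where we may take the finitely many characters $\chi_k,\psi_l$ to have a common modulus $d$. Put $h=\varphi(d)$.

### Step 2. Two primes

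Call $(k,l)\in\mathcal K$ *resonant* if $kt+lu=0$. We claim that there are distinct primes $p,q$ such that
$$\big(f_0(p)^{hk},\,g_0(q)^{hl}\big)\ne(1,1)\qquad\text{for every resonant }(k,l).\tag{4}$$

We may assume that a resonant pair exists. Let $m\ge1$ be a common multiple of the non-zero numbers $hk$ and $hl$ with $(k,l)\in\mathcal K$. Put $\mathcal P=T_{f_0^m}$ and $\mathcal Q=T_{g_0^m}$. A pair satisfies (4) if $k\ne0$ and $p\in\mathcal P$, or if $l\ne0$ and $q\in\mathcal Q$. Since $f$ and $g$ have dense images, $\mathcal P\ne\emptyset$ when $t=0$, and $\mathcal Q\ne\emptyset$ when $u=0$.

- **If $t=u=0$,** then $\mathcal P$ and $\mathcal Q$ are non-empty. As (B) fails, they are not the same singleton. Choose distinct $p\in\mathcal P$ and $q\in\mathcal Q$.
- **If $t=0\ne u$,** then resonant pairs have $l=0$ and $k\ne0$. Choose $p\in\mathcal P$ and any $q\ne p$. The case $u=0\ne t$ is symmetric.
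- **If $tu\ne0$,** then resonant pairs have $kl\ne0$. If $\mathcal P$ and $\mathcal Q$ were both empty, a resonant pair would give $f^{mk}=n^{imkt}=g^{-ml}$, which is (A). So we can choose $p\in\mathcal P$ or $q\in\mathcal Q$, and take any different prime as the other one.

This proves the claim.

### Step 3. The residue classes

Write $d=d_1d_2$, where $d_2$ is a power of $q$ (possibly $1$) and $q\nmid d_1$. For integers $\alpha,\beta\ge1$, the numbers
$$V=d_1p^{h\alpha},\qquad W=d_2q^{h\beta}$$
are coprime. Let $C_{\alpha\beta}$ be the class modulo $V^2W^2$ defined by
$$n\equiv V\pmod{V^2},\qquad n+1\equiv W\pmod{W^2}.$$
For $n\in C_{\alpha\beta}$, write $n=Vv$ and $n+1=Ww$. Then
$$v\equiv1,\quad Ww\equiv1\pmod V,\qquad\qquad Vv\equiv-1,\quad w\equiv1\pmod W .$$
Hence $v$ and $w$ are coprime to $dpq$. By Euler's theorem, $V\equiv d_1\pmod{d_2}$ and $W\equiv d_2\pmod{d_1}$. So the residues of $v$ and $w$ modulo $d$ do not depend on $n$, $\alpha$ or $\beta$.

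Fix $(k,l)\in\mathcal K_1$. Define $H,H'\in\mathcal M$ to be $1$ at the primes dividing $dpq$, and to agree with $f_0^k\overline{\chi_k}$ and $g_0^l\overline{\psi_l}$, respectively, at all other primes. Then $H\sim1$ and $H'\sim1$. For $n\in C_{\alpha\beta}$,
$$f_0(n)^k=f_0(V)^k\chi_k(v)H(n),\qquad g_0(n+1)^l=g_0(W)^l\psi_l(w)H'(n+1).$$
Therefore
$$f(n)^kg(n+1)^l=\gamma\,f_0(p)^{hk\alpha}g_0(q)^{hl\beta}\,H(n)H'(n+1)\,n^{i(kt+lu)}+O(1/n),$$
where $\gamma=f_0(d_1)^kg_0(d_2)^l\chi_k(v)\psi_l(w)\in\mathbb T$ is independent of $n$, $\alpha$ and $\beta$. Lemma 1 and (E1) give
$$\mathbb E_s^{C_{\alpha\beta}}f(n)^kg(n+1)^l=\Gamma_{kl}(s)\,f_0(p)^{hk\alpha}g_0(q)^{hl\beta}+o(1).\tag{5}$$
Here $\Gamma_{kl}(s)=\gamma\,\mathbb E_sH(n)H'(n+1)$ if $(k,l)$ is resonant, and $\Gamma_{kl}(s)=0$ otherwise. In both cases $|\Gamma_{kl}(s)|\le1$, and $\Gamma_{kl}(s)$ does not depend on $\alpha$ or $\beta$.

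### Step 4. Averaging

Average (3) over the classes $C_{\alpha\beta}$ with $1\le\alpha,\beta\le L$. By (4) and the formula for a geometric sum, the main term of (5) has average $O(1/L)$, uniformly in $s$. We can therefore fix $L$ so that the pairs in $\mathcal K_1$ contribute at most $\tfrac12+o(1)$ in absolute value.

Now apply Lemma 2 to these $L^2$ classes and the set $\mathcal K\setminus\mathcal K_1$. Along some sequence $s\to1^+$, the contribution of these remaining pairs tends to $0$. Along that sequence, the average of (3) gives $\tfrac12\ge1$. This contradiction completes the proof. ∎
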